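# The Cube-Root Law for the Kolmogorov–Sinai Entropy of Symplectic Maps with a Singular Force

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okubo and Umeno derived a time-reversible Anosov map from a Hamiltonian with a logarithmic potential. They reported that its Lyapunov exponent vanishes with critical exponent $1/2$ as the coupling $\kappa$ tends to zero. We prove that the critical exponent is $1/3$. The Lyapunov exponent is asymptotic to $C_*\kappa^{1/3}$, where $3.09<C_*<3.9$, uniformly in the cutoff used to define the map. This is one case of a limit theorem for any number of particles interacting along the edges of a graph. If the force is monotone and has a singularity of order $\alpha>0$, the sum of the positive Lyapunov exponents is asymptotic to a constant times $\kappa^{1/(2+\alpha)}$, and the constant is expressed through random affine lattices. For the logarithmic potential at weak coupling, we also show that the Kolmogorov–Sinai entropy is comparable to $\kappa^{1/3}\sum_i(\deg i)^{2/3}$, with constants independent of the graph.

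## 1. Introduction

Dynamical accounts of the approach to equilibrium rest on the instability of microscopic trajectories [3]. This instability is measured by the Kolmogorov–Sinai (KS) entropy, which Pesin's formula identifies with the mean sum of the positive Lyapunov exponents [4]. Even its positivity is hard to prove for a given conservative system. For the standard map at large parameters it was obtained only recently [5].

A finer question is how the entropy vanishes near an integrable limit. Benettin [6] observed power laws numerically in billiards and in products of random matrices. For independent random matrices, such laws have been derived at the band edges of random Schrödinger operators [7, 8], and heavy-tailed potentials were studied in [9, 10]. These methods use independence, which the Jacobians along a deterministic orbit do not have.

Okubo and Umeno [1, 2] introduced a model well suited to this question. They applied the leapfrog method with step $\Delta\tau$ to two particles with the potential $-(\varepsilon/\pi)\log|\cos\pi(q_1-q_2)|$. After cutting off the pole of the force, they obtained a torus map that is Anosov for every $\varepsilon<0$. They gave an integral formula for its Lyapunov exponent and concluded that the critical exponent as $\varepsilon\to-0$ is $1/2$. They also proposed the study of interacting many-particle versions.

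Their formula averages the logarithm of the larger eigenvalue of a single Jacobian. The eigendirections change along the orbit, however, and at weak coupling this changes the order of magnitude. Put $\kappa=-\varepsilon(\Delta\tau)^2$. Within $n$ steps, a typical orbit passes at a distance of order $1/n$ from the pole, where the derivative of the kick is of order $\kappa n^2$. Free flight for $n$ further steps turns this into a relative stretching of order $\kappa n^3$. This suggests the time scale $\kappa^{-1/3}$.

The present paper proves three results.

- **Theorem A** gives the exact leading order of the sum of the positive Lyapunov exponents, for every finite connected interaction graph and every order of singularity.
- **Theorem B** determines the KS entropy for the logarithmic potential at weak coupling, up to absolute constants, uniformly in the number of particles.
- **Theorem C** shows that the Lyapunov exponent of the map in [1] is $(C_*+o(1))\kappa^{1/3}$, with $3.09<C_*<3.9$.

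Theorem C corrects the formula and the critical exponent in [1]. It does not affect the Anosov property proved there.

We describe unstable subspaces by a Riccati equation, as in the theory of invariant cones [11]. Limit laws for singular sums over rotations are due to Sinai and Ulcigrai [12] and to Dolgopyat and Fayad [13]. Random affine lattices appear in [13] and in the theory of the periodic Lorentz gas [14]. The additional difficulty here is that the singular sum acts back on the orbit at leading order. We must also exchange the weak-coupling limit with the infinite-time limit.

## 2. Mechanics

Let $G$ be a connected simple graph with vertices $1,\dots,d$, where $d\ge2$. Let $E$ be its edge set and $z_i$ the degree of vertex $i$. For $e=\{i,k\}$ put $a_e=\mathbf e_i-\mathbf e_k$; the sign is immaterial. Consider
$$H(q,p)=\frac{|p|^2}{2}-\frac{\varepsilon}{\pi}\sum_{e\in E}\log|\cos(\pi a_e\cdot q)|,\qquad \varepsilon<0 .$$
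Apply the leapfrog method, take $q+\frac{\Delta\tau}2p$ and $\Delta\tau\,p$ as new variables, and reduce modulo 1. The result is the following map with $\phi(x)=\kappa\tan\pi x$.

**Definition 1.** Let $\phi$ be odd and 1-periodic, and $C^1$ and nondecreasing on $(-\frac12,\frac12)$. Define $S$ on $\mathbb T^d\times\mathbb T^d$ by
$$S(q,p)=(q+p',\,p'),\qquad p'=p+\sum_{e\in E}a_e\,\phi(a_e\cdot q).$$

The map is reversed by the involution $(q,p)\mapsto(q-p,-p)$. It preserves Lebesgue measure, to which $\mathbb P$ and $\mathbb E$ refer. Almost every orbit $(q_j,p_j)_{j\in\mathbb Z}$ avoids the singular set $\bigcup_e\{a_e\cdot q\equiv\frac12\}$.

For two particles, $x=q_1-q_2$ and $v=p_1-p_2$ obey the *reduced map*
$$v'=v+2\phi(x),\qquad x'=x+v'. \tag{1}$$
The remaining two Lyapunov exponents vanish.

The Anosov map of [1] is
$$\widetilde T(s,t)=(t,\;2t-s+2\kappa\tan\pi t)\pmod L,\qquad s,t\in(-L/2,L/2].$$
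The cutoff $L<1$ is fixed by an integer $N$. For $\varepsilon<0$, the defining condition in [1] reads
$$N-2=4\kappa L^{-1}\tan(\pi L/2). \tag{2}$$
When $2\pi\kappa<1$, this has one solution for each $N\ge3$. We let $N=\infty$ stand for $L=1$, which is the map without cutoff of [2]. The substitution $(s,t)=L(x-v,x)$ conjugates $\widetilde T$ to (1) with
$$\phi(x)=\kappa L^{-1}\tan(\pi Lx),\qquad |x|<\tfrac12. \tag{3}$$

**Definition 2.** Let $\alpha>0$ and $\psi(u)=-\operatorname{sgn}(u)|u|^{-\alpha}$. Let $\phi_h$ be forces as in Definition 1, indexed by numbers $h\to0$, and put
$$\psi_h(u)=h^{-2}\phi_h(\tfrac12+hu).$$
The family is *admissible of order $\alpha$* if the following hold.

- (H1) For some constant $C_0$, we have $|\psi_h(u)|\le C_0|u|^{-\alpha}$ and $\psi_h'(u)\le C_0|u|^{-\alpha-1}$ whenever $0<|u|\le 1/(2h)$.
- (H2) $\psi_h\to\psi$ and $\psi_h'\to\psi'$ locally uniformly on $\mathbb R\setminus\{0\}$.

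For example, let $\phi=\kappa F$, where $F$ is fixed and $F'(\frac12-x)\sim\alpha F_0x^{-\alpha-1}$ as $x\downarrow0$, with $F_0>0$. This family is admissible with
$$h=(\kappa F_0)^{1/(2+\alpha)} .$$
One may take $F(x)=\sin\pi x/\cos^\alpha\pi x$ on $(-\frac12,\frac12)$.

**Lemma 3.** *For any choice of $N=N(\kappa)\in\{3,4,\dots,\infty\}$, the forces (3) are admissible of order 1 as $\kappa\to0$, with $h=(\kappa/\pi)^{1/3}$.*

*Proof.* We have $\tan(\pi L/2)\le(\pi L/2)/(1-L)$, so (2) gives $1-L\le2\pi\kappa$. Hence $\delta=\pi(1-L)/2$ is $O(h^3)$. For $0<u\le1/(2h)$,
$$\psi_h(u)=-\pi hL^{-1}\cot(\delta+\pi Lhu),\qquad \psi_h'(u)=\frac{\pi^2h^2}{\sin^2(\delta+\pi Lhu)} .$$
The angle lies in $[\pi hu,\pi/2]$, which gives (H1). Since $\delta/h\to0$ and $L\to1$, (H2) follows. ∎

By (H1), $\log\|DS^{\pm1}\|$ is integrable. Let $\lambda_1\ge\dots\ge\lambda_{2d}$ be the Lyapunov exponents, and put
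$$\Lambda=\mathbb E\sum_i\max(\lambda_i,0).$$

Katok and Strelcyn [15, Parts III and IV] extend Pesin's formula to volume-preserving maps with singularities. It suffices that the $r$-neighborhood of the singular set has measure bounded by a positive power of $r$, and that the first two derivatives are bounded by a negative power of the distance to that set. These conditions hold for (3), including $L=1$. For these forces, therefore, $\Lambda=h_{KS}$.

## 3. Unstable subspaces and finite-time expansion

Write
$$V_{e,j}=\phi'(a_e\cdot q_j)\ge0,\qquad V_j=\sum_eV_{e,j}\,a_ea_e^{\mathsf T},\qquad V=V_0 .$$
The tangent dynamics is $\delta p_{j+1}=\delta p_j+V_j\delta q_j$ and $\delta q_{j+1}=\delta q_j+\delta p_{j+1}$.

Suppose that symmetric matrices $Z_j\ge0$ satisfy the Riccati equation
$$Z_{j+1}=I-M_j^{-1},\qquad M_j=I+Z_j+V_j. \tag{4}$$
Then $r_j=\delta p_j-Z_j\delta q_j$ puts the tangent dynamics in triangular form:
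$$\delta q_{j+1}=M_j\delta q_j+r_j,\qquad r_{j+1}=M_j^{-1}r_j. \tag{5}$$
Equation (4) is equivalent to
$$\langle f,Z_{j+1}f\rangle=\min_g\big\{|f-g|^2+\langle g,(Z_j+V_j)g\rangle\big\}.$$

Start (4) from zero at time $-m$. The resulting matrix $Z^{(m)}$ at time 0 satisfies
$$\langle f,Z^{(m)}f\rangle=\min_{f_0=f}\sum_{s=1}^m\big(|f_{s-1}-f_s|^2+\langle f_s,V_{-s}f_s\rangle\big). \tag{6}$$
These matrices increase with $m$ and are bounded by $I$. Their limit $Z$ gives a stationary solution $Z\circ S^j$ of (4). Put $M=I+Z+V$.

**Lemma 4.** *(a) The $d$ largest Lyapunov exponents of $S$ are those of the cocycle $M$, and*
$$\Lambda=\mathbb E\log\det M\ \ge\ \mathbb E\operatorname{tr}Z .$$

*(b) Let $\theta_{e,s}$, $s\ge1$, be a finitely supported family of real numbers that vanishes where $V_{e,-s}=0$. Put $J_s=\sum_{s'\ge s}\sum_e\theta_{e,s'}a_e$. Then*
$$\langle f,Zf\rangle\ge2\langle f,J_1\rangle-\sum_s|J_s|^2-\sum_{e,s}\frac{\theta_{e,s}^2}{V_{e,-s}} .$$

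*Proof.* The change of variables in (5) is bounded and has a bounded inverse. Hence the Lyapunov spectrum is the union of the spectra of the diagonal blocks. Since $M\ge I$, the exponents of the first block are nonnegative and those of the second are nonpositive. Thus $\Lambda=\mathbb E\log\det M$. By (4) and invariance, this equals $-\mathbb E\log\det(I-Z)$, which is at least $\mathbb E\operatorname{tr}Z$.

For (b), take $m$ large and insert into (6) the inequalities
$$|f_{s-1}-f_s|^2\ge2\langle f_{s-1}-f_s,J_s\rangle-|J_s|^2,$$
$$V_{e,-s}(a_e\cdot f_s)^2\ge2\theta_{e,s}\,a_e\cdot f_s-\theta_{e,s}^2/V_{e,-s}.$$
After summation by parts, the terms linear in $f_s$ with $s\ge1$ cancel. ∎

Part (b) is Thomson's principle for electrical networks [16].

Next let $A_n=\partial q_n/\partial q_0$ at fixed $p_0$, and put $D_n=\log\det A_n$.

**Lemma 5.** *(a) We have*
$$\mathbb ED_n\le n\Lambda\le\mathbb ED_n+d\log(1+n\Lambda/d).$$
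*In particular, $\Lambda=\lim_n\mathbb ED_n/n$.*

*(b) Let $g_{e,j}=a_e\mathbf 1_{\{j,\dots,n-1\}}\in(\mathbb R^d)^n$. Then*
$$D_n=\log\det\Big(I+\sum_{e,\,0\le j<n}V_{e,j}\;g_{e,j}\otimes g_{e,j}\Big).$$

*(c) For any $\tau_1,\dots,\tau_d>0$,*
$$D_n\le n\sum_i\frac1{2\tau_i}+\sum_{0\le j<n}\ \sum_{e=\{i,k\}}\operatorname{arsinh}\frac{(\tau_i+\tau_k)V_{e,j}}2 .$$

*Proof.* Let $Z_j,M_j$ now denote the solution of (4) with $Z_0=0$.

(a) By (5), $A_n=M_{n-1}\cdots M_0$ and
$$\delta q_n=A_n(\delta q_0+\Gamma_n\delta p_0),\qquad \Gamma_n=\sum_{j<n}A_j^{-1}M_j^{-1}(A_j^{-1})^{\mathsf T}.$$
Since $\|A_j^{-1}\|\le1$, we have $0\le\Gamma_n\le nI$. Taking $\delta p_0=Z\delta q_0$ and using Lemma 4(a) gives
$$n\Lambda=\mathbb ED_n+\mathbb E\log\det(I+Z^{1/2}\Gamma_nZ^{1/2}).$$
The last logarithm lies between 0 and $d\log(1+n\operatorname{tr}Z/d)$. Jensen's inequality and $\mathbb E\operatorname{tr}Z\le\Lambda$ prove (a).

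(b) Consider the quadratic form
$$\sum_{0\le j<n}\big(|f_j-f_{j+1}|^2+\langle f_j,V_jf_j\rangle\big),\qquad f_n=0 .$$
Eliminating $f_0,f_1,\dots$ in order gives the pivots $M_0,M_1,\dots$. Its determinant is therefore $\det A_n$. In the variables $f_j-f_{j+1}$, which arise from a change of determinant one, its matrix is the one in (b).

(c) Rescale $\delta q_i$ by $\tau_i^{-1/2}$ and $\delta p_i$ by $\tau_i^{1/2}$. This leaves $\det A_n$ unchanged. As a minor of $DS^n$, this determinant is at most $\|\wedge^dDS^n\|$.

A planar shear of strength $x\ge0$ has singular values $e^{\pm\operatorname{arsinh}(x/2)}$. The free flight consists of $d$ planar shears of strengths $1/\tau_i$. The kick along $e=\{i,k\}$ is one planar shear of strength $(\tau_i+\tau_k)V_{e,j}$, and is the identity on the orthogonal complement of that plane. Submultiplicativity of $\|\wedge^d\cdot\|$ gives (c). ∎

## 4. Rescaling and affine lattices

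Fix an admissible family and $T>0$. Put
$$n=\lfloor T/h\rfloor,\qquad t_j=hj,\qquad T_h=hn .$$
Unless stated otherwise, sums run over $e\in E$ and $0\le j<n$. Constants $C$ may depend on $G,T,\alpha,C_0$, but not on $h$.

Let $\{x\}_h$ be the representative of $(x-\frac12)/h$ modulo $1/h$ in $[-\frac1{2h},\frac1{2h})$. Define
$$\eta_{e,j}=\{a_e\cdot(q_0+jp_0)\}_h,\qquad u_{e,j}=\{a_e\cdot q_j\}_h .$$
These are the rescaled distances to the singularity along the free orbit and along the true orbit. Both are uniformly distributed, the second by invariance of the measure. Hence, for every $g\ge0$,
$$\mathbb E\sum g(\eta_{e,j})=\mathbb E\sum g(u_{e,j})\le T|E|\int_{\mathbb R}g. \tag{7}$$
For fixed $e$, the variables $\eta_{e,j}$ are pairwise independent.

Lift the orbit to $\mathbb R^{2d}$ and put $y_j=(q_j-q_0-jp_0)/h$. Then
$$y_m=\sum_{e,\,j<m}(t_m-t_j)\,a_e\,\psi_h(u_{e,j}),\qquad u_{e,j}\equiv\eta_{e,j}+a_e\cdot y_j\pmod{1/h}. \tag{8}$$
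Also $V_{e,j}=h\psi_h'(u_{e,j})$.

The points $(t_j,\eta_{e,j})$ belong to the affine lattice
$$\mathcal L_e^h=\big\{\big(hj,\ h^{-1}(a_e\cdot q_0+j\,a_e\cdot p_0-\tfrac12+m)\big):\ j,m\in\mathbb Z\big\}.$$
Let $X$ be the space of affine lattices of covolume one in $\mathbb R^2$. Let $\mathsf m$ be its probability measure invariant under translations and $SL_2(\mathbb R)$.

**Lemma 6.** *As $h\to0$, the tuple $\mathcal L^h=(\mathcal L^h_e)_{e\in E}$ converges in distribution to $\mathsf m^{\otimes E}$.*

*Proof.* For a single edge this is well known (compare [13, 14]); we recall the argument. The linear part of $\mathcal L_e^h$ is uniformly distributed on a closed horocycle of length $h^{-2}$. Its law converges to Haar measure by [17]. The fibres of $X$ over the space of lattices are compact tori, so the laws on $X$ are tight. Every limit is invariant under vertical translations, because $a_e\cdot q_0$ is uniform and independent of $a_e\cdot p_0$. For almost every lattice, vertical translation is uniquely ergodic on the fibre. Thus the limit is $\mathsf m$.

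Let $\nu$ be a limit of the joint laws, and write $\sigma_s(t,\eta)=(t,\eta+st)$. The substitution $p_0\mapsto p_0+h^2w$ shows that $\nu$ is invariant under $(\sigma_{a_e\cdot w})_{e\in E}$ for every $w\in\mathbb R^d$.

The action of $SL_2(\mathbb R)$ on $(X,\mathsf m)$ is ergodic, since it is induced from the ergodic action of $SL_2(\mathbb Z)$ on $\mathbb T^2$. By the Howe–Moore theorem [18], the flow $\sigma_s$ is mixing.

We show by induction on $|E'|$ that the marginal of $\nu$ on each $E'\subset E$ is a product. The argument is of the type used in [19]. It suffices to prove
$$\int\prod_{e\in E'}F_e(\mathcal L_e)\,d\nu=0$$
for bounded real functions $F_e$, one of which, $F_{e_1}$, has mean zero.

Choose $e_2\in E'\setminus\{e_1\}$, and choose $w$ with $a_{e_1}\cdot w=1$ and $a_{e_2}\cdot w=0$. Let $U_s$ be the unitary group on $L^2(\nu)$ associated with $sw$, and put $\Phi=\prod_{e\in E'\setminus\{e_2\}}F_e$. By the induction hypothesis, $\langle U_s\Phi,\Phi\rangle$ factorizes over the edges. The factor for $e_1$ tends to zero by mixing. Hence the time averages of $U_s\Phi$ tend to zero in $L^2(\nu)$. Since $F_{e_2}$ is $U_s$-invariant, $\langle\Phi,F_{e_2}\rangle=0$. ∎

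For $\alpha\le1$, the force exerted by distant lattice points is not absolutely summable. The next lemma supplies the cancellation. For $R\ge1$, put
$$\Xi_R=\max_{m\le n}\Big|\sum_{\substack{e,\,j<m\\|\eta_{e,j}|>R}}(t_m-t_j)\,a_e\psi_h(\eta_{e,j})\Big|,\qquad \Sigma_R=\sum_{|\eta_{e,j}|>R}|\eta_{e,j}|^{-\alpha-1}.$$

**Lemma 7.** *With $\gamma=\min(\alpha,\frac12)$, we have $\mathbb E\Sigma_R\le CR^{-\alpha}$ and $\mathbb E\min(1,\Xi_R)\le CR^{-\gamma/4}$.*

*Proof.* The first bound follows from (7). For the second, it suffices to treat one edge. The variables $x=a_e\cdot q_0-\frac12$ and $v=a_e\cdot p_0$ are independent and uniform on $\mathbb T$.

Let $g(x)=\psi_h(x/h)\mathbf 1_{|x|>Rh}$ on $[-\frac12,\frac12)$. This function is odd, so $\hat g(0)=0$. For $\ell\ne0$, put $\rho=\max(R,1/(h|\ell|))$ and split $g$ at $|x|=\rho h$. By (H1), the outer part has total variation at most $C\rho^{-\gamma}$. The inner part vanishes if $\rho=R$. Otherwise its $L^1$ norm is at most $Ch\rho^{1-\gamma}=C\rho^{-\gamma}/|\ell|$. Therefore
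$$|\hat g(\ell)|\le C|\ell|^{-1}\max\big(R,\,1/(h|\ell|)\big)^{-\gamma}. \tag{9}$$

Let $s_k=\sum_{j<k}g(x+jv)$, and let $\|\cdot\|$ denote distance to $\mathbb Z$. For $k\le n$, Parseval's identity gives
$$\mathbb E_x|s_k|^2\le Q(v):=\sum_{\ell\ne0}|\hat g(\ell)|^2\min(n,\|\ell v\|^{-1})^2 .$$
Since $\ell v$ is uniform, for every $c\ge0$ we have
$$\mathbb E_v\min\big(1,\,c^2\min(n,\|\ell v\|^{-1})^2\big)\le C\min(c,nc^2).$$
For $|\ell|\le1/h$, (9) gives $|\hat g(\ell)|\le C|\ell|^{-1}R^{-\gamma/2}(h|\ell|)^{\gamma/2}$. Consequently,
$$\mathbb E\min(1,Q)\le C\sum_{0<|\ell|\le1/h}|\hat g(\ell)|+Cn\sum_{|\ell|>1/h}|\hat g(\ell)|^2\le CR^{-\gamma/2}.$$

The contribution of the edge to $\Xi_R$ is at most $\sqrt2\,h\sum_{k\le n}|s_k|$. Its mean over $x$ is at most $\sqrt2\,T\sqrt{Q(v)}$. Jensen's inequality completes the proof. ∎

## 5. Proof of the scaling law

We first define the limiting quantity. For $R\ge1$, put
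$$\psi^R(u)=-u\max(|u|,R^{-1})^{-\alpha-1},\qquad W^R(u)=\alpha\max(|u|,R^{-1})^{-\alpha-1}.$$
These functions are bounded and Lipschitz. They equal $\psi$ and $\psi'$ for $|u|\ge1/R$.

**Definition 8.** Let $\mathcal L=(\mathcal L_e)\in X^E$. Let $\xi$ run over the finitely many triples $(e_\xi,t_\xi,\eta_\xi)$ with $(t_\xi,\eta_\xi)\in\mathcal L_{e_\xi}\cap([0,T)\times[-R,R])$. Define, recursively in time,
$$y^R(t)=\sum_{t_\xi<t}(t-t_\xi)\,a_{e_\xi}\psi^R(u_\xi^R),\qquad u^R_\xi=\eta_\xi+a_{e_\xi}\cdot y^R(t_\xi).$$
With $g_\xi=a_{e_\xi}\mathbf 1_{[t_\xi,T)}\in L^2([0,T);\mathbb R^d)$, put
$$\mathcal D_{T,R}(\mathcal L)=\log\det\Big(I+\sum_\xi W^R(u^R_\xi)\,g_\xi\otimes g_\xi\Big). \tag{10}$$

The determinant depends only on the weights and on the Gram matrix of the $g_\xi$. It is jointly continuous in $(T,\mathcal L)$ wherever no lattice point lies on the boundary of the rectangle. For fixed $T$ and $R$, this holds $\mathsf m^{\otimes E}$-almost everywhere.

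**Theorem A.** *Fix $G$ and $\alpha>0$. Under $\mathsf m^{\otimes E}$, the variables $\mathcal D_{T,R}$ converge in probability as $R\to\infty$ to an integrable variable $\mathcal D_T$. The limit*
$$c(G,\alpha)=\lim_{T\to\infty}\frac{\mathbb E\mathcal D_T}{T}$$
*exists and lies in $(0,\infty)$. For every admissible family of order $\alpha$,*
$$\Lambda=\big(c(G,\alpha)+o(1)\big)\,h\qquad(h\to0).$$
*For small $h$, each of $\mathbb E\lambda_1,\dots,\mathbb E\lambda_{d-1}$ lies between two positive constant multiples of $h$. Finally, with $c=c(G,\alpha)$,*
$$0\le c-\frac{\mathbb E\mathcal D_T}{T}\le\frac dT\log\Big(1+\frac{cT}d\Big)\qquad\text{for all }T>0. \tag{11}$$

For $\phi=\kappa F$ as in Section 2, this gives $\Lambda\sim c(G,\alpha)(F_0\kappa)^{1/(2+\alpha)}$. Thus only the leading term of the singularity matters.

The proof uses three lemmas, all based on the following observation. Suppose that $R\ge4Y\ge4$ and that $|y_j|\le Y$ for $j<m$. If $j<m$ and $|\eta_{e,j}|>R$, the segment from $\eta_{e,j}$ to $\eta_{e,j}+a_e\cdot y_j$ stays at distance at least $|\eta_{e,j}|/2$ from $h^{-1}\mathbb Z$. By (8), (H1) and the mean value theorem,
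$$\Big|y_m-\sum_{\substack{e,\,j<m\\|\eta_{e,j}|\le R}}(t_m-t_j)a_e\psi_h(u_{e,j})\Big|\le\Xi_R+CY\Sigma_R, \tag{12}$$
$$\sum_{\substack{e,\,j<m\\|\eta_{e,j}|>R}}\psi_h'(u_{e,j})\le C\Sigma_R. \tag{13}$$

**Lemma 9.** *For every $\zeta>0$ there are $r\in(0,1)$ and $Y,B\ge1$, independent of $h$, such that the following hold together with probability at least $1-\zeta$:*
$$\min_{e,j}|u_{e,j}|>r,\qquad\sum|u_{e,j}|^{-\alpha-1}\le B,\qquad\max_{j\le n}|y_j|\le Y. \tag{14}$$

*Proof.* By (7), the first condition fails with probability at most $Cr$. Fix $r$ so that this is at most $\zeta/3$. The sum of $|u_{e,j}|^{-\alpha-1}$ over the terms with $|u_{e,j}|>r$ has mean at most $Cr^{-\alpha}$. Markov's inequality therefore provides $B$.

Assume the first condition, and assume $|y_j|\le Y$ for $j<m$. Apply (12) with $R=4Y$. Each retained term has $|u_{e,j}|\le6Y$, so
$$|y_m|\le\Theta_Y:=C\sum_{r<|u_{e,j}|\le6Y}|u_{e,j}|^{-\alpha}+\Xi_{4Y}+CY\Sigma_{4Y}.$$
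The variable $\Theta_Y$ does not depend on $m$. Its first and third terms have total mean at most
$$C\int_r^{6Y}u^{-\alpha}du+CY^{1-\alpha}=o(Y).$$
Together with Lemma 7, this shows that $\mathbb P(\Theta_Y>Y)\to0$ as $Y\to\infty$, uniformly in $h$. If $\Theta_Y\le Y$, induction on $m$ from $y_0=0$ gives the third condition. ∎

**Lemma 10.** *For every $\epsilon>0$,*
$$\lim_{R\to\infty}\limsup_{h\to0}\ \mathbb P\big(|D_n-\mathcal D_{T_h,R}(\mathcal L^h)|>\epsilon\big)=0 .$$

*Proof.* Work on the event (14). Take $R\ge\max(4Y,2/r)$ and $h<1/(4R)$. Call $(e,j)$ *near* if $|\eta_{e,j}|\le R$.

The near pairs are exactly the indices in Definition 8 for $(T_h,\mathcal L^h)$. Their number $\mathcal N$ has mean at most $CR$. For a near pair, $u_{e,j}=\eta_{e,j}+a_e\cdot y_j$ and $r<|u_{e,j}|\le2R$. Put
$$\omega=\sup_{r\le|u|\le2R}\big(|\psi_h-\psi|+|\psi_h'-\psi'|\big),\qquad \varrho=\omega\mathcal N+\Xi_R+Y\Sigma_R .$$
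By (H2) and Lemma 7, $\varrho\to0$ in probability when first $h\to0$ and then $R\to\infty$.

Let $b_j=|y^R(t_j)-y_j|$, and suppose that $b_j\le r/4$ for $j<m$. For a near pair with $j<m$,
$$|u^R_{e,j}-u_{e,j}|\le2b_j\le|u_{e,j}|/2 .$$
In particular $|u^R_{e,j}|\ge1/R$, so the regularization in Definition 8 has no effect. The mean value theorem gives
$$|\psi^R(u^R_{e,j})-\psi(u_{e,j})|\le C|u_{e,j}|^{-\alpha-1}b_j,$$
$$|W^R(u^R_{e,j})-\psi'(u_{e,j})|\le Cr^{-1}|u_{e,j}|^{-\alpha-1}b_j. \tag{15}$$
Comparing Definition 8 with (12), we obtain
$$b_m\le C\varrho+C\sum_{e,\,j<m}|u_{e,j}|^{-\alpha-1}b_j .$$
The discrete Gronwall inequality yields $b_m\le Ce^{CB}\varrho$. If $Ce^{CB}\varrho\le r/4$, this bound holds for all $m\le n$ by induction.

By Lemma 5(b) and $V_{e,j}=h\psi'_h(u_{e,j})$, the quantity $D_n$ has the form (10) with horizon $T_h$. The sum now runs over all pairs $(e,j)$, with weights $\psi_h'(u_{e,j})$.

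At nonnegative weights, the derivative of (10) with respect to one weight lies between 0 and $\|g_\xi\|^2\le2T$. Hence (13) and (15) give
$$|D_n-\mathcal D_{T_h,R}(\mathcal L^h)|\le C\big(\omega\mathcal N+r^{-1}Be^{CB}\varrho+\Sigma_R\big).$$
The right side tends to zero in probability in the stated order of limits. The excluded probability $\zeta$ is arbitrary. ∎

**Lemma 11.** *There is $c_0>0$ such that $\mathbb E\lambda_{d-1}\ge c_0h$ for small $h$.*

*Proof.* Take $T=4|E|$, and let $X_e$ count the $j<n$ with $|\eta_{e,j}|\le1$. For small $h$, we have $\mathbb EX_e=2hn\ge T$. Pairwise independence gives $\operatorname{Var}X_e\le\mathbb EX_e$, so $\mathbb P(X_e=0)\le1/T$.

Apply Lemma 9 with $\zeta=1/4$. With probability at least $1/2$, every edge $e$ has an index $j<n$ with $r<|u_{e,j}|\le1+2Y$. By (H2), $V_{e,j}\ge c_1h$ at that index, where $c_1>0$ is independent of $h$.

Use Lemma 4(b) at time $n$ with one nonzero $\theta_{e,s}$, where $s=n-j$, and optimize its value. This gives
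$$\langle f,(Z\circ S^n)f\rangle\ge\frac{(a_e\cdot f)^2}{2n+1/(c_1h)}\ge c_2h\,(a_e\cdot f)^2\qquad\text{for every }e .$$
Since $G$ is connected, $Z\ge c_3h$ on $\mathbf 1^\perp$ with probability at least $1/2$, where $\mathbf 1=(1,\dots,1)$.

Both $Z$ and $V$ annihilate $\mathbf 1$, so $M$ preserves $\mathbf 1^\perp$. On this subspace $M\ge I$ always, and $M\ge(1+c_3h)I$ with probability at least $1/2$. Lemma 4(a) and Birkhoff's theorem give $\mathbb E\lambda_{d-1}\ge\frac12\log(1+c_3h)$. ∎

*Proof of Theorem A.* By Lemma 6 and the continuous mapping theorem, $\mathcal D_{T_h,R}(\mathcal L^h)$ converges in distribution to $\mathcal D_{T,R}$, jointly for any two values of $R$. Lemma 10 and the portmanteau theorem show that $\mathcal D_{T,R}$ is Cauchy in probability as $R\to\infty$. Call its limit $\mathcal D_T$. Lemma 10 and the standard approximation theorem [20, Theorem 3.2] then show that $D_n$ converges in distribution to $\mathcal D_T$.

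Next apply Lemma 5(c) with all $\tau_i=\beta/h$, where $\beta>0$:
$$0\le D_n\le\frac{dT}{2\beta}+\sum\operatorname{arsinh}\big(\beta\psi_h'(u_{e,j})\big).$$
By (7) and (H1), the last sum has mean at most $C\beta^{1/(1+\alpha)}$. This tends to zero with $\beta$, so the variables $D_n$ are uniformly integrable. Thus
$$\mathbb ED_n\to\mathbb E\mathcal D_T<\infty .$$

Now take $\tau_i=1/h$ in Lemma 5(c), divide by the number of steps, and let that number tend to infinity. This gives $\Lambda\le C_1h$, with $C_1$ independent of $h$ and $T$. Lemma 5(a) therefore yields
$$\frac{\mathbb E\mathcal D_T}T\le\liminf_{h\to0}\frac\Lambda h\le\limsup_{h\to0}\frac\Lambda h\le\frac{\mathbb E\mathcal D_T}T+\frac dT\log\Big(1+\frac{C_1T}d\Big).$$
Letting $T\to\infty$ shows that $\lim\Lambda/h$ and $\lim\mathbb E\mathcal D_T/T$ exist and agree. The latter depends only on $G$ and $\alpha$.

Positivity of the limit and the bounds on the individual exponents follow from Lemma 11 and $\mathbb E\lambda_1\le\Lambda$. Passing to the limit once more in Lemma 5(a) gives (11). ∎

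## 6. KS entropy uniformly in the number of particles

In this section $\phi(x)=\kappa\tan\pi x$, so that $V_{e,j}=\pi\kappa/\cos^2(\pi a_e\cdot q_j)$.

**Theorem B.** *Put $b_i=\big(8\pi\kappa(z_i+1)^2\big)^{1/6}$. For every $G$ and every $\kappa>0$,*
$$\sum_i\frac{z_i}{z_i+1}\,\frac{2b_i^2}{3+2b_i+2b_i^2}\ \le\ h_{KS}(S)\ \le\ 3.1\,\kappa^{1/3}\sum_iz_i^{2/3}. \tag{16}$$
*In particular, if $\kappa\max_iz_i^2\le1$, then*
$$\frac14\ \le\ \frac{h_{KS}(S)}{\kappa^{1/3}\sum_iz_i^{2/3}}\ \le\ 3.1 .$$

The lower bound needs one fact about the true orbit. Its proof uses triangularity in the Fourier basis, a device employed for Blaschke-product maps in [21].

**Lemma 12.** *The variables $V_{e,j}$, for $e\in E$ and $j\in\mathbb Z$, are pairwise independent.*

*Proof.* At equal times, distinct edges give linearly independent integer vectors $a_e$, and the claim follows. By stationarity, it remains to show that $q_0$ and $q_j$ are independent for $j\ge1$.

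Let $\chi_{k,l}=e^{2\pi i(k\cdot q+l\cdot p)}$, with $k,l\in\mathbb Z^d$. Putting $l'=k+l$, we have
$$\chi_{k,l}\circ S=\chi_{k,l'}\prod_e\exp\big(2\pi i\kappa\,(l'\cdot a_e)\tan(\pi a_e\cdot q)\big).$$
For $c\ge0$, the periodic function $e^{ic\tan\pi x}$ is bounded and holomorphic in the upper half-plane. It therefore has only nonnegative frequencies. Hence $\chi_{k,l}\circ S$ contains only modes $\chi_{k',l'}$ with
$$k'=k+\sum_en_e\operatorname{sgn}(l'\cdot a_e)\,a_e,\qquad n_e\ge0 .$$
All these modes satisfy $k'\cdot l'\ge k\cdot l+|k|^2$.

It follows that the closed span of $\{\chi_{k,l}:k\cdot l\ge1\}$ is invariant under composition with $S$. It contains $\chi_{k,0}\circ S$ for every $k\ne0$, and it is orthogonal to all functions of $q$ alone. This proves the independence. ∎

*Proof of Theorem B. Upper bound.* Integration by parts gives
$$\mathcal I:=\int_0^\infty\operatorname{arsinh}(v^{-2})\,dv=2\int_0^\infty\frac{dv}{\sqrt{1+v^4}}=\frac{\Gamma(1/4)^2}{2\sqrt\pi}<3.71 .$$
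We have $V_{e,0}=\pi\kappa(1+w^2)$, where $w$ has the standard Cauchy law. Since $\operatorname{arsinh}(x)/x$ decreases for $x>0$,
$$\mathbb E\operatorname{arsinh}\frac{\tau V_{e,0}}2\le\frac2\pi\int_0^\infty\operatorname{arsinh}\Big(\frac{\pi\kappa\tau w^2}2\Big)\frac{dw}{w^2}=\mathcal I\sqrt{\frac{2\kappa\tau}\pi}. \tag{17}$$
Using Lemma 5 and $\sqrt{\tau_i+\tau_k}\le\sqrt{\tau_i}+\sqrt{\tau_k}$, we obtain
$$\Lambda\le\sum_i\Big(\frac1{2\tau_i}+z_i\,\mathcal I\sqrt{\frac{2\kappa\tau_i}{\pi}}\Big).$$
The minimum of $1/(2\tau)+B\sqrt\tau$ over $\tau>0$ is $\frac32B^{2/3}$. The upper bound follows because $\frac32(2\mathcal I^2/\pi)^{1/3}<3.1$.

*Lower bound.* Fix a vertex $i$ and write $z=z_i$ and $b=b_i$. Orient the edges at $i$ so that $a_e\cdot\mathbf e_i=1$. Then
$$\Big|z^{-1}\sum_{e\ni i}a_e\Big|^2=1+\frac1z .$$
Put $w_{e,s}=(2s+1/V_{e,-s})^{-1}$. The identity $\int_0^1(A+B\cos^2\pi x)^{-1}dx=(A(A+B))^{-1/2}$ gives
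$$\frac1{\mathbb Ew_{e,s}}-2s\le\sqrt{\frac{2s}{\pi\kappa}}. \tag{18}$$

Let $(\mu_s)_{s\ge1}$ be a finitely supported real sequence, and put $m_s=\mu_s-\mu_{s+1}$. Apply Lemma 4(b) with $f=\mathbf e_i$ and
$$\theta_{e,s}=\frac{m_s}z\,\frac{w_{e,s}}{\mathbb Ew_{e,s}}\quad\text{for }e\ni i,\qquad \theta_{e,s}=0\quad\text{otherwise}.$$
Then $\mathbb E\langle f,J_1\rangle=\mu_1$. By Lemma 12,
$$\sum_s\mathbb E|J_s|^2=\Big(1+\frac1z\Big)\sum_s\mu_s^2+\sum_{e,s}2s\operatorname{Var}\theta_{e,s}.$$
For $e\ni i$, we also have
$$2s\operatorname{Var}\theta_{e,s}+\mathbb E\frac{\theta_{e,s}^2}{V_{e,-s}}=\frac{m_s^2}{z^2}\Big(\frac1{\mathbb Ew_{e,s}}-2s\Big).$$
Together with (18), these identities give $\mathbb EZ_{ii}\ge2\mu_1-\mathcal Q(\mu)$, where
$$\mathcal Q(\mu)=\Big(1+\frac1z\Big)\sum_s\mu_s^2+\frac1z\sqrt{\frac2{\pi\kappa}}\sum_s\sqrt s\,m_s^2 .$$
Optimizing over scalar multiples of $\mu$ yields $\mathbb EZ_{ii}\ge\mu_1^2/\mathcal Q(\mu)$.

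By truncation, we may take $\mu_s=\mu(s)$ with $\mu(t)=e^{-b(\sqrt t-1)}$. Then $\mu_1=1$, and
$$\sum_s\mu_s^2\le1+\int_1^\infty\mu^2\,dt=1+\frac1b+\frac1{2b^2},\qquad \sum_s\sqrt s\,m_s^2\le\int_1^\infty\sqrt t\,\mu'^2\,dt=\frac b4 .$$
The definition of $b$ means that $z^{-1}\sqrt{2/(\pi\kappa)}=4(1+1/z)/b^3$. Hence
$$\mathcal Q(\mu)\le\Big(1+\frac1z\Big)\frac{3+2b+2b^2}{2b^2}.$$
Summing over $i$ and using $\Lambda\ge\mathbb E\operatorname{tr}Z$ proves (16).

If $\kappa z^2\le1$, then $b\le(32\pi)^{1/6}<2.16$, so $3+2b+2b^2<17$. Moreover,
$$\frac{2b^2z}{z+1}=\frac{4(\pi\kappa)^{1/3}z}{(z+1)^{1/3}}\ge4\Big(\frac\pi2\Big)^{1/3}\kappa^{1/3}z^{2/3}>4.6\,\kappa^{1/3}z^{2/3}.$$
Since $4.6/17>1/4$, the last assertion follows. ∎

## 7. Critical exponent of the Lyapunov exponent

We return to the map $\widetilde T$. Let $\lambda^{(N)}(\kappa)$ be its mean positive Lyapunov exponent, which equals its KS entropy. For finite $N$ the map is ergodic [1], so this is also the exponent of almost every orbit.

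**Theorem C.** *There is a constant $C_*$, with $3.09<C_*<3.9$, such that*
$$\lim_{\kappa\to+0}\ \sup_{N\in\{3,4,\dots,\infty\}}\left|\frac{\lambda^{(N)}(\kappa)}{\kappa^{1/3}}-C_*\right|=0,\qquad \kappa=-\varepsilon(\Delta\tau)^2 .$$
*In particular, the critical exponent as $\varepsilon\to-0$ is $1/3$.*

*Proof.* Let $G$ be a single edge. By Lemma 3, Theorem A applies along every sequence $\kappa\to0$ and with every choice of cutoffs. The limit is always $C_*=\pi^{-1/3}c(G,1)$. This proves convergence uniformly in $N$.

To bound $C_*$, we may take $N=\infty$. The lower bound in (16), with $z_1=z_2=1$, gives
$$C_*\ge\tfrac23(32\pi)^{1/3}>3.09 .$$

For the upper bound, apply the norm estimate from the proof of Lemma 5(c) directly to the reduced map (1). Each step consists of two planar shears, of strengths $1/\tau$ and $2\tau\phi'(x)$. By (17),
$$\lambda^{(\infty)}(\kappa)\le\frac1{2\tau}+2\mathcal I\sqrt{\frac{\kappa\tau}\pi}.$$
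Minimizing over $\tau$ gives, for every $\kappa>0$,
$$\lambda^{(\infty)}(\kappa)\le\tfrac32\big(4\mathcal I^2/\pi\big)^{1/3}\kappa^{1/3}.$$
The coefficient is less than $3.9$. ∎

For comparison, the expression for the Lyapunov exponent in [1, Section 7] is
$$\int_{-1/2}^{1/2}\operatorname{arcosh}\Big(1+\frac{\pi\kappa}{\cos^2\pi t}\Big)dt=2\int_{-1/2}^{1/2}\operatorname{arsinh}\frac{\sqrt{\pi\kappa/2}}{\cos\pi t}\,dt=O\big(\kappa^{1/2}\log(1/\kappa)\big).$$
By Theorem C, its ratio to the true exponent tends to zero.

The exponent $1/2$ does describe the least unstable orbit. The derivative of the kick is smallest at the origin, and the Riccati equation is monotone in that derivative. Every orbit therefore expands at a rate at least $\operatorname{arcosh}(1+\pi\kappa)\sim\sqrt{2\pi\kappa}$, with equality at the fixed point at the origin. Typical orbits expand faster because of their close passages to the pole.

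## 8. Conclusion

The KS entropy of the Okubo–Umeno map is asymptotic to $C_*|\varepsilon|^{1/3}(\Delta\tau)^{2/3}$ as $\varepsilon(\Delta\tau)^2\to-0$, for every choice of cutoff. At fixed $\varepsilon<0$, the entropy per unit of physical time therefore diverges like $(\Delta\tau)^{-1/3}$ as the step tends to zero.

The same mechanism operates for any finite number of interacting particles and any order $\alpha>0$ of the singularity, with critical exponent $1/(2+\alpha)$. For the logarithmic potential on graphs of bounded degree, the entropy is extensive at weak coupling and has order $\kappa^{1/3}$ per particle.

Several questions remain. We have no closed form for $C_*$, although (11) approximates it by finite-time lattice integrals with an explicit error. We have not obtained a rate of convergence in Theorem A, and we have proved convergence only for the sum of the rescaled exponents. Finally, our arguments use monotonicity of the force, so they do not apply to $\varepsilon>0$.
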